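# A short proof of the minimax rate for counting the components of a sampled chordal graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klusowski and Wu determined the minimax risk of estimating the number of components of a chordal graph from a random induced subgraph, for small sampling probability. We give a short proof that works for every sampling probability. The upper bound follows from one polynomial identity. The lower bound uses one random graph and an exact posterior variance. We also correct a constant in the original statement and show that the corrected constant is optimal.

## 1. The theorem

Let $\mathcal G(N,d,\omega)$ be the class of chordal graphs on $\{1,\dots,N\}$ with maximum degree at most $d$ and clique number at most $\omega$. Each vertex is put in a set $S$ independently with probability $p\in(0,1)$. Write $q=1-p$. We observe $G[S]$ and wish to estimate the number $\mathrm{cc}(G)$ of connected components. The minimax risk is
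$$R=\inf_{\hat c}\ \max_{G\in\mathcal G(N,d,\omega)}\mathbb E\,(\hat c-\mathrm{cc}(G))^2 .$$
Our estimators ignore vertex labels, and our lower bounds allow the estimator to see them. The results therefore hold under either convention. Put
$$\rho=\min\Big\{N^2,\ \max\Big(\frac N{p^{\omega}},\frac{Nd}{p^{\omega-1}}\Big)\Big\}.$$

**Theorem.** Let $N\ge2$, $\omega\ge2$ and $d\ge\omega-1$. For every $p\in(0,1)$,
$$\frac{q\rho}{9\,\omega^2\,4^{\omega}}\ \le\ R\ \le\ 2q\rho. \tag{1}$$
If $p\ge1/2$, then also
$$R\le N(d+1)\,\frac qp. \tag{2}$$
Both upper bounds hold for all $d\ge1$.

### Previous results

Frank [3] gave unbiased estimators for forests and for disjoint unions of cliques. The main theorem of Klusowski and Wu [8, Theorem 1] states that $R=\Theta_\omega(\rho)$. Their lower bound is proved for $p<2^{-\omega}/100$. They treat forests for all $p$ by a separate argument [8, Theorem 2]. Related work concerns motif counts [9] and graphs with a spectral gap [7]. I know of no other proof of the chordal theorem.

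Inequality (1) gives $R=\Theta_\omega(\rho)$ whenever $p$ is bounded away from $1$, so it contains their rate. Our statement departs from the printed one in two places, and both changes are necessary.

* **Nondegeneracy.** The conditions $N\ge2$ and $d\ge\omega-1$ are implicit in [8]. If $N=1$, then $R=0$. If $1\le d<\omega-1$, the class equals $\mathcal G(N,d,d+1)$, and the true rate is given by (1) with $d+1$ in place of $\omega$.
* **The constant in (2).** Theorem 1 of [8] prints $Nq(d+1)$. The variance bound from which it is derived [8, Theorem 6] gives (2), which is larger by the factor $1/p\le2$. The appendix shows that the printed bound is false and that $q/p$ is the best constant.

### What is new

*Lower bound.* The proof in [8] uses two constructions, according to whether $d\ge2^\omega$. One is analysed by a coupling. The other is analysed by matching subgraph counts, using Kocay's theorem from graph reconstruction. Both then enter a general reduction that uses two fuzzy hypotheses, total variation and $\chi^2$ bounds, and Hoeffding's inequality.

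We keep their idea of attaching vertices to even or odd subsets of a clique. In each block, however, we use *one random* subset instead of all subsets of a given parity. The block then fits on $d+1$ vertices, so one construction covers all degrees. The problem reduces to predicting unseen coin tosses from seen ones, where the Bayes risk has a closed form. None of the tools just listed is needed, and the restriction on $p$ disappears.

*Upper bound.* We use the estimator of [8] and, as they do, an elimination order and orthogonality. We expand the error directly in orthogonal monomials. This removes the elimination order of the sample, its comparison with the parent order through the chromatic polynomial, and the case analysis of covariances.

Apart from elementary probability, we use only the following textbook characterization, which [8] also uses.

**Fact** (Dirac [2]; Fulkerson and Gross [4]). A graph is chordal if and only if its vertices can be ordered so that, for each vertex $v$, the set $C_v$ of earlier neighbours of $v$ is a clique (possibly empty).

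## 2. The upper bounds

Let
$$T=\sum_{K}(-1)^{|K|-1}p^{-|K|},$$
where $K$ runs over the nonempty cliques of $G[S]$.

For the analysis, order the vertices of $G$ as in the Fact, so that $|C_v|\le\omega-1$. Insert the vertices in this order. A vertex $v$ creates a component if $C_v=\emptyset$. Otherwise it joins exactly one existing component, because $C_v$ is a clique. Hence $\mathrm{cc}(G)=\#\{v:C_v=\emptyset\}$.

The variables $Y_v=1-\mathbf 1\{v\in S\}/p$ are independent, with mean $0$ and variance $r=q/p$. So the monomials $Y_A=\prod_{v\in A}Y_v$ satisfy
$$\mathbb E\,Y_AY_B=r^{|A|}\,\mathbf 1\{A=B\}. \tag{3}$$

The cliques of $G$ with last vertex $v$ are the sets $A\cup\{v\}$ with $A\subseteq C_v$. Their total contribution to $T$ is
$$\frac{\mathbf 1\{v\in S\}}p\prod_{u\in C_v}\Big(1-\frac{\mathbf 1\{u\in S\}}p\Big)=(1-Y_v)\,Y_{C_v}.$$
Summing over $v$ and using $Y_\emptyset=1$ gives
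$$T-\mathrm{cc}(G)=\sum_{v:\,C_v\ne\emptyset}Y_{C_v}\ -\ \sum_v Y_{C_v\cup\{v\}}. \tag{4}$$

In the first sum, each set $A$ occurs at most $d$ times, since every $v$ with $C_v=A$ is adjacent to a fixed element of $A$. In the second sum the sets are distinct, since their last vertices differ. By (3), the product of the two sums has nonnegative expectation. Therefore
$$\mathbb E\,(T-\mathrm{cc}(G))^2\ \le\ d\sum_{v:\,C_v\ne\emptyset}r^{|C_v|}+\sum_v r^{|C_v|+1}. \tag{5}$$

If $p\ge1/2$, then $r\le1$ and (5) is at most $N(d+1)r$. This proves (2).

For any $p$, we have $r^j\le q/p^j$ when $j\ge1$, so (5) is at most $q\,(Nd/p^{\omega-1}+N/p^\omega)$. Also $R\le2qN^2$: for $p\le1/2$ use the estimator $0$, and for $p\ge1/2$ use (2) with the degree bound $N-1$. Together these give $R\le2q\rho$. ∎

## 3. The lower bound

We need a classical beta-binomial calculation, of the kind used for minimax estimation by Hodges and Lehmann [5].

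**Lemma.** Let $t$ be uniform on $[0,1]$. Given $t$, let $\theta_1,\dots,\theta_M$ be independent Bernoulli$(t)$ variables. For fixed disjoint index sets $I$ and $J$, with $\theta_I=(\theta_i)_{i\in I}$,
$$\mathbb E\operatorname{Var}\Big(\sum_{j\in J}\theta_j\ \Big|\ \theta_I\Big)=\frac16\Big(|J|+\frac{|J|^2}{|I|+2}\Big).$$

*Proof.* Given $t$ and $\theta_I$, the sum is binomial with parameters $|J|$ and $t$. So its variance given $\theta_I$ is
$$|J|\,\mathbb E[t(1-t)\mid\theta_I]+|J|^2\operatorname{Var}(t\mid\theta_I).$$
Given $\theta_I$, the law of $t$ is Beta$(a,b)$ with $a+b=|I|+2$. Hence
$$\operatorname{Var}(t\mid\theta_I)=\frac{ab}{(a+b)^2(a+b+1)}=\frac{\mathbb E[t(1-t)\mid\theta_I]}{|I|+2}.$$
Take expectations and use $\mathbb E\,t(1-t)=1/6$. ∎

Assume for now that $d<N$. Put
$$k=\omega-1,\qquad m=d+1-k,\qquad M=\lfloor N/(d+1)\rfloor .$$
All three are at least $1$.

**The random graph.** Take $M$ disjoint blocks of $d+1$ vertices, and leave all other vertices isolated. Block $i$ consists of a clique $U_i$ of size $k$ and an independent set $W_i$ of size $m$. Each $u\in U_i$ has a *switch*. If the switch is on, $u$ is joined to all of $W_i$. If it is off, $u$ is joined to none of $W_i$.

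Every such graph lies in $\mathcal G(N,d,\omega)$. Indeed, degrees are at most $d$, and listing $U_i$ before $W_i$ gives an order as in the Fact with all $|C_v|\le k$. A block has $m+1$ components if all its switches are off, and is connected otherwise.

Draw $t$ and $\theta$ as in the Lemma. Given these, set the switches independently in different blocks. In block $i$, choose uniformly among the settings with an even number of switches on if $\theta_i=1$, and among those with an odd number on if $\theta_i=0$. Then:

> (∗) Whatever the value of $\theta_i$, any $k-1$ specified switches of block $i$ are independent fair bits. Together with $\theta_i$, they determine the remaining switch.

Draw $S$ independently of all this.

**Giving the estimator more information.** Let $I$ be the set of blocks with $U_i\subseteq S$ and $W_i\cap S\ne\emptyset$. Every block outside $I$ has a switch with no effect on $G[S]$: that of an unsampled vertex of $U_i$, or any switch if $W_i\cap S=\emptyset$.

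By a rule depending only on $S$, mark one such switch in each block outside $I$, and an arbitrary switch in each block of $I$. Let $D$ consist of $S$ and the values of all unmarked switches. Property (∗) has two consequences.

1. The pair $(D,\theta_I)$ determines all switches in the blocks of $I$, and hence determines $G[S]$.
2. Given $(S,t,\theta)$, the unmarked switches are independent fair bits. Hence $D$ is independent of $(t,\theta)$.

Let $J$ be the set of blocks outside $I$ whose unmarked switches are all off. Both $I$ and $J$ are functions of $D$. Given $(D,\theta_I)$, the blocks in $I$ are known completely, and the blocks outside $I\cup J$ are connected. A block $j\in J$ has all its switches off exactly when $\theta_j=1$. Thus
$$\mathrm{cc}(G)=(\text{a function of }D\text{ and }\theta_I)+m\sum_{j\in J}\theta_j .$$

Maximum risk is at least average risk. By consequence 1, the average risk of any estimator is at least $\mathbb E\operatorname{Var}(\mathrm{cc}(G)\mid D,\theta_I)$. By consequence 2, we may apply the Lemma conditionally on $D$. This yields
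$$R\ \ge\ \frac{m^2}6\,\mathbb E\Big[|J|+\frac{|J|^2}{|I|+2}\Big]\ \ge\ \frac{m^2}{6}\cdot\frac{\mathbb E|J|\,\big(\mathbb E|I|+\mathbb E|J|\big)}{\mathbb E|I|+2}. \tag{6}$$
The second step uses Cauchy–Schwarz in the form $\mathbb E[X^2/Z]\ge(\mathbb EX)^2/\mathbb EZ$ for $Z>0$.

**Evaluating the bound.** Put $\alpha=p^k(1-q^m)$ and $\gamma=2^{1-k}$. Then $\mathbb E|I|=M\alpha$ and $\mathbb E|J|=\gamma M(1-\alpha)$. Since $\alpha\le p$ and $\gamma\le1$,
$$\mathbb E|J|\ge\gamma Mq,\qquad \mathbb E|I|+\mathbb E|J|\ge\gamma M .$$
Since $\alpha\le p^k\min(mp,1)$, $Mm\le N$ and $M\le N/d$,
$$\mathbb E|I|+2\ \le\ \min\big(Np^\omega,\ Np^{\omega-1}/d\big)+2\ \le\ 3N^2/\rho .$$
Finally, $d+1=m+k\le m\omega$ and $M\ge N/(2(d+1))$, so $mM\ge N/(2\omega)$. Substituting in (6),
$$R\ \ge\ \frac{\gamma^2(mM)^2}{18N^2}\,q\rho\ \ge\ \frac{2\,q\rho}{9\,\omega^2\,4^\omega}. \tag{7}$$

If $d\ge N$, then $\rho=N^2$ and the class contains $\mathcal G(N,N-1,2)$. The value of $\rho$ for this subclass is at least $N^2/2$. Applying (7) to it gives $R\ge qN^2/576\ge q\rho/(9\omega^24^\omega)$. This completes the proof of the Theorem. ∎

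## Appendix. The constant in (2) is optimal

This appendix is not used in the proof of the Theorem. It shows that the bound $Nq(d+1)$ printed in [8] fails for every $p\in[1/2,1)$, even for forests.

**Proposition.** Fix $p\in(0,1)$ and $\omega\ge2$. If $R\le cN(d+1)$ for all $N>d\ge\omega-1$, then $c\ge q/p$.

We use the Cramér–Rao inequality [1], in the manner of Hodges and Lehmann [6]. For a smooth family of positive probability mass functions on a finite set, with Fisher information $F(t)$, it states that every statistic $Z$ satisfies
$$\Big(\frac{d}{dt}\mathbb E_tZ\Big)^2\le F(t)\operatorname{Var}_tZ .$$

*Proof.* After increasing $c$ by an arbitrarily small amount, we may assume that for each $N$ and $d$ some estimator $\hat c$ has maximum risk at most $cN(d+1)$.

Fix $\varepsilon\in(0,1/4)$. Let $N=M(d+1)$ and $t\in[1-2\varepsilon,1-\varepsilon]$. Split the vertices into $M$ blocks of size $d+1$. Independently, make each block a spanning star with a uniformly random centre with probability $t$, and leave it edgeless otherwise.

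Then $\mathrm{cc}(G)=N-dX$ with $X\sim\mathrm{Bin}(M,t)$. Put $Z=(N-\hat c)/(dM)$. By the triangle inequality in $L^2$,
$$\big(\mathbb E_t(Z-t)^2\big)^{1/2}\le\frac{\kappa}{\sqrt M},\qquad \kappa=\Big(1+\frac1d\Big)\sqrt c+\sqrt{2\varepsilon}.$$
In particular, $\operatorname{Var}_tZ\le\kappa^2/M$ and $|\mathbb E_tZ-t|\le\kappa/\sqrt M$. By the mean value theorem, some $t$ in the interval satisfies
$$\frac d{dt}\mathbb E_tZ\ \ge\ 1-\frac{2\kappa}{\varepsilon\sqrt M}.$$

Now condition on the sampled vertices of one block, and let $\sigma$ be the fraction of the block that is sampled. If fewer than two vertices are sampled, the block carries no information about $t$. Otherwise its observed part is edgeless with probability $1-t\sigma$, and every other outcome has probability proportional to $t$. Its Fisher information is then
$$\frac\sigma t+\frac{\sigma^2}{1-t\sigma}=\frac{\sigma}{t(1-t\sigma)}\ \le\ h(\sigma):=\frac{\sigma}{(1-2\varepsilon)(1-(1-\varepsilon)\sigma)} .$$
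The blocks are independent and the law of $S$ does not depend on $t$, so $F(t)\le M\,\mathbb Eh(\sigma)$.

Apply Cramér–Rao and let $M\to\infty$ to get $1\le\kappa^2\,\mathbb Eh(\sigma)$. As $d\to\infty$, we have $\sigma\to p$ in probability. Since $h$ is continuous on $[0,1]$, it follows that $1\le(\sqrt c+\sqrt{2\varepsilon})^2h(p)$. Letting $\varepsilon\to0$ gives $1\le cp/q$. ∎
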